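\documentclass[a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kh}{\hat\kappa}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Analytic Bounds on the hhh Coupling in SUSY Models after LHC Run II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the ratio $R=\lambda_{hhh}/\lambda^{\rm SM}_{hhh}$ in the MSSM and the $Z_3$-invariant NMSSM without a parameter scan. We use the effective potential with top and stop loops at fixed stop mixing, and take $M_A$ and the stop masses above 1~TeV.
In the MSSM with $\tan\beta\ge5$, a sharp bound on the stop loop gives $0.983\le R\le1.004$.
In the perturbative NMSSM with a stable vacuum, an exact sum rule gives $0.75\le R\le1.11$ if the reduced $hVV$ coupling obeys $\kappa_V^2\ge0.95$, and $0.60\le R\le1.21$ if $\kappa_V^2\ge0.9$. No range is imposed on $A_\lambda$ or $A_\kappa$. The value $R\simeq0.1$ found after Run I is impossible in this region.
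For $M_A\to\infty$ and $\kappa_V^2=0.9$ we determine the lower end of the range to within $0.003$ and the upper end exactly.
\end{abstract}

\maketitle

\section{Introduction}

The couplings of the 125 GeV Higgs boson \cite{disc} to gauge bosons are now known to a few percent, but its triple coupling is still poorly measured. This coupling probes the shape of the Higgs potential, so it is useful to know how far supersymmetry can move it.

Wu, Yang, Yuan and Zhang studied this question with a random scan after Run I \cite{talk,long}. They found $R>0.97$ in the MSSM, and values down to $0.1$ in the NMSSM when a second scalar lies close to 125 GeV. Since then the NMSSM coupling has been computed at two loops \cite{twoloop} and scanned with newer data \cite{bench}. A recent scan of the semi-constrained model at large $\lambda$ and low $\tan\beta$ reports $0.884$--$0.982$ \cite{telba}. A scan shows which values occur, but it cannot exclude a value that it has missed. We give bounds that hold at every point of a stated region, and we construct stable vacua at or near the ends of the range.

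Heavy stops decouple from the triple coupling once it is expressed through the Higgs mass \cite{hollik}. As in \cite{grw,talk}, we therefore take mass and coupling from one effective potential. Several ingredients are known. Ref.~\cite{align} relates the Higgs-basis couplings to the mass matrix. For pure singlet mixing, our sum rule reduces to formulas in \cite{grw,lisu}. The stop contribution to $|H|^6$ is given in \cite{stopeft}. Comparing the vacuum with special field configurations is a standard method \cite{review,false}, and stability has been used to limit $\lambda_{hhh}$ in other models \cite{maxi}. To our knowledge, the three-state sum rule and the inequalities below are new.

\section{Higgs sector in MSSM and NMSSM}

\subsection{Potential and mass matrix}

We use units $m_h=1$ and write $z=M_Z^2$. Let $(H_u^0,H_d^0,S)=(\phi_u,\phi_d,\phi_s)/\sqrt2$ and $x_i=\phi_i^2/2$. For real fields the CP-conserving NMSSM potential is
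\begin{align}
V&=F+f(x_u)+U_1+U_2+U_3, \label{V}\\
F&=m_u^2x_u+m_d^2x_d+m_S^2x_s+\frac{z}{2v^2}(x_u-x_d)^2+\lambda^2(x_ux_d+x_ux_s+x_dx_s)+\kappa^2x_s^2,\nonumber\\
U_1&=-\frac{\lambda A_\lambda}{\sqrt2}\phi_u\phi_d\phi_s,\qquad
U_2=-\frac{\lambda\kappa}{2}\phi_u\phi_d\phi_s^2,\qquad
U_3=\frac{\kappa A_\kappa}{3\sqrt2}\phi_s^3 .\nonumber
\end{align}
The MSSM has no singlet, and $U_1=-B_\mu\phi_u\phi_d$.

The radiative correction $f$ is an arbitrary smooth function of $|H_u|^2$. This covers the top and stop loops with $X_t=A_t-\mu\cot\beta$ frozen at its vacuum value. It omits the field dependence of $X_t$, the other loops, and external momenta. This is our only approximation, and all results below refer to Eq.~(\ref{V}).

The vacuum is $(v_u,v_d,w)=(vs_\beta,vc_\beta,w)$, with $\tan\beta\ge1$ and, without loss of generality, $\lambda,w>0$. A bar denotes a vacuum value. We set
\begin{equation}
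s_2=\sin2\beta,\quad c_2=\cos2\beta,\quad \mu=\frac{\lambda w}{\sqrt2},\quad
M^2\equiv M_A^2=-\frac{4(\bar U_1+\bar U_2)}{v^2s_2^2},\quad
\Delta=\frac{v_u^4\bar f''}{v^2},\quad \delta_f=\frac{v_u^6\bar f'''}{3v^2}.
\end{equation}

The 125 GeV state may be any of the CP-even eigenstates. Write its unit eigenvector as $n=(us_\beta,\,dc_\beta,\,s)$, so that $u=\kappa_t$ and $d=\kappa_b$ are its reduced tree-level Yukawa couplings. In the Higgs basis $n=(c,\epsilon,s)$, where $c=\kappa_V>0$. With $\Sigma=u+d$ and $\delta=u-d$,
\begin{equation}
\epsilon=s_2\delta/2,\qquad \Sigma=2c+c_2\delta,\qquad u=c+\epsilon\cot\beta,\qquad \theta\equiv1-\kappa_V^2=s^2+\epsilon^2 .
\end{equation}
We describe the singlet sector by
\begin{equation}
L=\lambda v,\quad K=\kappa v,\quad t=\frac{vs}{w},\quad k=\kappa ws,\quad \eta=s_2t,\quad
\Gamma=\frac{M^2\eta+Lk}{2},\quad \omega=-(\bar U_2+\bar U_3)\frac{s^2}{w^2}.
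\end{equation}
These obey
\begin{equation}
kt=Ks^2,\qquad L^2s^2=2\mu^2t^2,\qquad t^2(k^2+2\mu^2s^2)=(K^2+L^2)s^4. \label{rel}
\end{equation}
The Higgs-basis mass matrix \cite{review,align} becomes
\begin{align}
\cM_{11}&=1+N, & N&=z+\Delta-1+(L^2/2-z)s_2^2,\nonumber\\
\cM_{12}&=s_2\zeta, & \zeta&=\Delta/(1+|c_2|)+|c_2|(z-L^2/2),\nonumber\\
\cM_{22}&=M^2+1-\nu, & \nu&=1+(L^2/2-z)s_2^2-\Delta\cot^2\beta,
\end{align}
together with $s\cM_{13}=\lambda^2wvs-s_2\Gamma$, $s\cM_{23}=-c_2\Gamma$ and $s^2\cM_{33}=2k^2-3\omega+(\Gamma^2-L^2k^2/4)/M^2$. The three rows of $\cM n=n$ give
\begin{align}
\eta\Gamma&=L^2s^2+t(cN+\epsilon s_2\zeta), \label{r1}\\
(M^2-\nu)\epsilon&=c_2\Gamma-cs_2\zeta, \label{r2}\\
2k^2-3\omega&=s^2+c^2N+\nu\epsilon^2+\frac{L^2k^2}{4M^2}-\frac{s_2^2\Gamma^2+(M^2\epsilon-c_2\Gamma)^2}{M^2}, \label{r3}
\end{align}
where the first two rows were used to simplify the third.

\subsection{A sum rule for the triple coupling}

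For all parameter values,
\begin{align}
\lambda_{hhh}&=\frac{3m_h^2}{v}\,(\kh+u^3\delta_f),\nonumber\\
\kh&=c^3+\epsilon^2(c+\Sigma)+t(s^2+\omega)+(\Sigma-t)Y-\frac{Lk}{4}(\eta\Sigma-2\epsilon\delta),
\qquad Y=M^2\Big(\frac{\eta^2}{4}-\epsilon^2\Big). \label{sum}
\end{align}
Thus $\kh$ contains all mixing effects and all loop effects that can be absorbed in the Higgs mass.

To derive Eq.~(\ref{sum}), follow the curve $\phi_i(\xi)=\bar\phi_i\sqrt{1+2r_i\xi}$ with $r=(u,d,t)/v$. At $\xi=0$ its velocity is $n$ and its acceleration is $-n_i^2/\bar\phi_i$. Stationarity and $\cM n=n$ then give
\begin{equation}
\frac{d^3V}{d\xi^3}=\lambda_{hhh}-\frac3v\,(s_\beta^2u^3+c_\beta^2d^3+s^2t).
\end{equation}
Each $x_i$ is linear in $\xi$, so $F$ drops out and $f$ contributes $3u^3\delta_f/v$. A monomial $U\propto\prod\phi_i^{p_i}$ contributes $\bar U(P_1^3-6P_1P_2+8P_3)$, where $P_m=\sum_ip_ir_i^m$. For $U_1$, $U_2$ and $U_3$ this equals $3/v^3$ times
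\begin{equation}
-\bar U_1(\Sigma-t)(t^2-\delta^2),\qquad \bar U_2\,\delta^2(\Sigma-2t),\qquad -\bar U_3t^3 .
\end{equation}
Now eliminate $\bar U_1$ and $\bar U_3$ in favor of $M$ and $\omega$. The identities $\bar U_2t/v^2=-Lks_2/4$ and $s_\beta^2u^3+c_\beta^2d^3=c^3+\epsilon^2(c+\Sigma)$ complete the derivation.

The two large terms in $Y$ have opposite signs. They come from the singlet portal and from the heavy doublet, and they cancel at large $\tan\beta$. This cancellation is what keeps the lower bound below close to $\kappa_V^3$.

\section{Analytic calculations and results}

Our inputs are
\begin{equation}
m_h=125~{\rm GeV},\quad v=246.22~{\rm GeV},\quad M_Z=91.1876~{\rm GeV},\quad m_t=173.5~{\rm GeV}.
\end{equation}
Hence $z=0.5322$, $v^2/2=1.94$ and $\tau\equiv m_t^4/(\pi^2v^2m_h^2)=0.0969$. At one loop $\delta_f=-\tau+\delta_{\tilde t}$, where $\delta_{\tilde t}$ is the stop contribution. The SM coupling contains the same top loop, so
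\begin{equation}
R=\frac{\kh+u^3(\delta_{\tilde t}-\tau)}{1-\tau}. \label{R}
\end{equation}

For the NMSSM we impose the following conditions.
\begin{itemize}
\item Perturbativity: $\lambda^2+\kappa^2\le1/2$, the usual approximate condition for no Landau pole below the GUT scale.
\item Masses: $|\mu|\ge100$ GeV, as suggested by chargino searches, and $M_A\ge1$ TeV. The NMSSM scan with $\lambda<0.7$ in \cite{long} has the similar cut $m_{h_3}>1$ TeV.
\item Radiative correction: $0\le\Delta\le(100~{\rm GeV})^2$. In the MSSM this would allow Higgs masses up to 135 GeV.
\item Higgs data: $\kappa_V^2\ge0.9$ and $|\kappa_t-\kappa_b|\le1/4$. For comparison, a fit to ATLAS and CMS data with a common fermion coupling gives $\kappa_V=1.005\pm0.017$ \cite{fit}.
\item Stability: no real neutral configuration with $\phi_u=v_u$ lies below the vacuum. This is weaker than absolute stability, and it does not involve $f$ away from the vacuum.
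\end{itemize}

\noindent{\bf Result 1 (stop loop).} Let $m_1\le m_2$ be the stop masses, and let $X_t^2\le r(m_1^2+m_2^2)$ with $r\ge3$. Then
\begin{equation}
-\frac{(r-1)^3}{2}\,\frac{\tau m_t^2}{m_1^2}\le\delta_{\tilde t}\le\frac{\tau m_t^2}{m_1^2}, \label{stop}
\end{equation}
and both constants are optimal.

In all numerical values of $R$ we take $m_1\ge1$ TeV and $r=3$, which corresponds to the traditional estimate for avoiding color breaking \cite{ccb}. Then $-0.0117\le\delta_{\tilde t}\le0.00292$.

\medskip\noindent{\bf Result 2 (MSSM).} For $\tan\beta\ge5$ and $M_A\ge1$ TeV we have $1-0.2\,m_h^2/M_A^2\le\kh\le1$ and
\begin{equation}
0.983\le R\le1.004 .
\end{equation}

\noindent{\bf Result 3 (NMSSM).} Under the five conditions above,
\begin{equation}
\kappa_V^3-1.41\,(1-\kappa_V^2)-\frac{4m_h^2}{M_A^2}\;\le\;\kh\;\le\;\kappa_V^3+3.03\,(1-\kappa_V^2), \label{main}
\end{equation}
and $|\kappa_t-\kappa_V|\le0.035$.

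\medskip\noindent{\bf Result 4 (NMSSM with a heavy doublet).} Under the same conditions, at fixed $\theta$, every limit of $\kh$ as $M_A\to\infty$ satisfies
\begin{equation}
\kappa_V^3-\Psi\le\kh\le\kappa_V^3+\frac{v^2}{2m_h^2}\kappa_V\theta,\qquad
\Psi=\frac{1.393\,\theta\,(\theta+E_\theta)}{\sqrt{2E_\theta+1.28\,\theta}},\quad E_\theta=\theta+0.1722\,(1-\theta). \label{lim}
\end{equation}
The upper end is approached by vacua that are global minima of the Higgs potential. For $\theta=0.1$ the interval is $[0.7919,\,1.038]$, and there are global minima with $\kh\to0.7945$.

\subsection{The stop loop and the MSSM}

Put $x=m_t^2\propto x_u$. Up to a quadratic polynomial in $x$, the stop potential is $\frac{3}{16\pi^2}\int_0^\infty q\,dq\,\ln D$, with
\[
D=(q+m_Q^2+x)(q+m_U^2+x)-X_t^2x=a_1a_2,\qquad a_i=q+m_i^2 .
\]
Its $x$-derivatives are $D'=a_1+a_2-X_t^2$ and $D''=2$. Therefore
\begin{equation}
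\delta_{\tilde t}=\frac{\tau m_t^2}{2}\int_0^\infty q\,g\,dq,\qquad g=\frac{2D'^3}{D^3}-\frac{6D'}{D^2}.
\end{equation}

Regard $g$ as a function of $D'\le a_1+a_2$. Its maximum is either the local maximum $4D^{-3/2}$ or the endpoint value $2a_1^{-3}+2a_2^{-3}$. In both cases $g\le4a_1^{-3}$, which integrates to the upper bound in (\ref{stop}). Equality holds for $X_t=0$ and $m_1=m_2$.

For the lower bound, measure $q$ in units of $m_1^2$ and let $y=m_1^2/(m_1^2+m_2^2)\le1/2$. If $D'\ge0$, then $-g\le4a_1^{-3}$. If $D'<0$, then $|D'|\le(r-1)(m_1^2+m_2^2)$ and $-g\le2|D'|^3/D^3$. Since $(r-1)^3\ge8$, the two cases together give
\begin{equation}
-m_1^2\int_0^\infty q\,g\,dq\le(r-1)^3I(y),\qquad
I(y)=\int_0^\infty\frac{2q\,dq}{(1+q)^3}\max\Big\{\frac{1}{[1+y(q-1)]^3},\frac14\Big\}.
\end{equation}
The integrand is convex in $y$, and $I(0)=1$. At $y=1/2$ the first entry of the maximum integrates to $4/5$. The second entry can matter only for $q>1$, where it adds at most $3/16$. So $I(1/2)<1$, and convexity gives $I\le1$ throughout. At the largest allowed $X_t$ and $m_2\to\infty$, dominated convergence with $g\to-2(r-1)^3a_1^{-3}$ shows that the constant is optimal. This proves Result 1.

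In the MSSM, Eq.~(\ref{sum}) and the $\phi_d$ row of $\cM n=n$ read
\begin{equation}
\kh=c^3+\epsilon^2(c+\Sigma-\Sigma M^2),\qquad \delta=-\frac{u(1+z|c_2|)}{M^2s_\beta^2-1+zc_\beta^2}.
\end{equation}
For $\tan\beta\ge5$ and $M\ge8$ it follows that $0\le1-u\le0.001$, $1.99\le\Sigma\le2.026$ and $|\epsilon|\le0.307/(M^2-1.04)$. Using $c^3\ge1-3\epsilon^2/2$, we get $1\ge\kh\ge1-\Sigma M^2\epsilon^2\ge1-0.2/M^2$. Eqs.~(\ref{R}) and (\ref{stop}) then give Result 2.

\subsection{Size of the NMSSM parameters}

The conditions imply $L^2+K^2\le1.94$, $2\mu^2\ge1.28$, $\Delta\le0.64$, $M\ge8$ and $|\epsilon|\le1/8$. Consequently
\begin{gather}
|t|\le1.232\,|s|\le0.39,\qquad |\nu|\le1.438,\qquad -0.438\le\zeta\le0.853,\nonumber\\
N\le0.1722+(L^2/2-z)s_2^2\le0.611,\qquad 1.25\le P\equiv\Sigma-t\le2.54 . \label{pre}
\end{gather}
For the last bound we used $P\le2\sqrt{1-\theta}+1/4+1.232\sqrt\theta$.

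Stability enters through two field configurations:
\begin{align*}
V(v_u,-v_d,-w)-\bar V&=-2(\bar U_2+\bar U_3),\\
V(v_u,0,0)-\bar V&=\tfrac12(\bar U_2+\bar U_3)+\tfrac18\big(zv_d^4/v^2+2\lambda^2v_d^2w^2+2\kappa^2w^4\big).
\end{align*}
Both differences are nonnegative. With $c_\beta^2\le s_2^2/2$ and Eq.~(\ref{rel}), this gives
\begin{equation}
0\le\omega\le\frac{k^2}{2}+\chi,\qquad \chi=\frac{c_\beta^2L^2s^2}{2}+\frac{zc_\beta^4t^2}{4}\le0.0276\,s_2^2L^2\le0.054\,s_2^2 . \label{om}
\end{equation}

Insert (\ref{om}) in Eq.~(\ref{r3}) and use $s^2+\nu\epsilon^2\le\theta+0.007s_2^2$. We obtain
\[
0.4924\,k^2\le\theta+c^2N+0.007s_2^2+3\chi\le0.255+s_2^2(0.533L^2-0.471).
\]
The first inequality shows $N\ge-0.3$, and the second shows
\begin{equation}
k^2\le0.52+s_2^2(1.09L^2-0.95). \label{k}
\end{equation}
In particular $|k|\le1.3$ and $|c_2k|\le0.781$.

We also need
\begin{equation}
|\zeta|+L|c_2k|/2\le0.99. \label{zk}
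\end{equation}
For $\zeta<0$ the left side is at most $0.438+0.545$. For $\zeta\ge0$, note that (\ref{k}) implies $L|k|-L^2\le0.13$, because either $k^2\le0.52$ or $|k|\le1.05L$. The left side is then at most $0.64/(1+|c_2|)+0.598|c_2|\le0.92$.

Finally let $\gamma=|\Gamma|/M$. Since $\eta=(2\Gamma-Lk)/M^2$, Eq.~(\ref{r1}) gives
\[
2\gamma^2\le0.194+0.39\,(0.611+0.107)+0.227\gamma,
\]
so $\gamma\le0.55$. Apply the Cauchy--Schwarz inequality to Eq.~(\ref{r2}), and use also $|c_2|\cot\beta\le0.301$ and $s_2\cot\beta\le1$. The result is
\begin{equation}
\epsilon^2\le\frac{\Gamma^2+\zeta^2}{(M^2-\nu)^2}\le\frac{0.33}{M^2},\qquad
|u-c|\le\frac{0.301|\Gamma|+|\zeta|}{M^2-\nu}\le0.035 . \label{eps}
\end{equation}

\subsection{The lower bound}

Define $W=c_2Lk/2-cs_2\zeta$. Eq.~(\ref{r2}) becomes $M^2(\epsilon-c_2\eta/2)=W+\nu\epsilon$, and the sum rule takes the form
\begin{align}
\kh&=c^3+\epsilon^2(c+\Sigma)+t(s^2+\omega)+PY-\frac{cLk\eta}{2}+\frac{Lk\delta(W+\nu\epsilon)}{2M^2}, \label{sum2}\\
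Y&=\frac{M^2s_2^2\eta^2}{4}+cc_2\zeta s_2\eta-\frac{c_2^2Lk\eta}{2}-\frac{W^2}{M^2}-2\nu\epsilon^2+\frac{\nu^2\epsilon^2}{M^2}. \label{Y}
\end{align}
We bound its terms in four groups.

\emph{Singlet term.} Suppose first that $k^2\le0.52$. By Eq.~(\ref{rel}),
\begin{equation}
|t|\Big(s^2+\frac{k^2}{2}\Big)\le1.393\,s^2\,\frac{s^2+k^2/2}{\sqrt{k^2+1.28s^2}}\le0.623\,s^2, \label{tt}
\end{equation}
because the fraction increases with both $k^2$ and $s^2$. If instead $k^2>0.52$, then $|t|\le0.174$, and (\ref{k}) gives $K^2k^2\le K^2(1.685-1.09K^2)\le0.652$. The left side of (\ref{tt}) equals $s^2(|t|+|Kk|/2)$, which is now below $0.58s^2$. With (\ref{om}) we have in all cases
\begin{equation}
t(s^2+\omega)\ge-0.623\,s^2-0.054\,|s_2\eta| . \label{t2}
\end{equation}

\emph{Terms linear in $Lk\eta$.} We have $Lk\eta=LKs_2s^2$ and $L|K|\le0.97$. These terms are therefore at least
\[
-0.97\,s^2\max_{s_2}\frac{s_2[2.54(1-s_2^2)+1]}{2}\ge-0.781\,s^2 .
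\]

\emph{Terms of order $M^{-2}$.} Combine the last term of (\ref{t2}) with the first, second and fourth terms of $PY$, and complete the square in $|s_2\eta|$. Their sum is at least
\[
-\frac{P}{M^2}\big[(|c_2\zeta|+0.044)^2+W^2\big]\ge-\frac{P}{M^2}\big(|\zeta|+L|c_2k|/2+0.044\big)^2\ge-\frac{2.72}{M^2},
\]
by the triangle inequality and (\ref{zk}). Since $|W|\le0.99$, the last term of (\ref{sum2}) is at least $-0.25/M^2$.

\emph{Terms in $\epsilon^2$.} The first two groups together are at least $-1.41s^2=-1.41\theta+1.41\epsilon^2$. The total coefficient of $\epsilon^2$ is then at least
\[
1.41+c+t+P(1-2\nu)\ge-2.8 .
\]
By (\ref{eps}), this contributes at least $-0.93/M^2$.

Adding the four groups gives $\kh\ge c^3-1.41\theta-3.9/M^2$. This is the lower bound in (\ref{main}).

\subsection{The upper bound}

Here a different decomposition is more efficient. Write $n=ue+n'$, with $e=(s_\beta,c_\beta,0)$, $n'=(0,j,s)$ and $j=-\epsilon/s_\beta$. Then $c=u+jc_\beta$ and $|j|\le0.102$.

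Let $T$ be the third derivative of $V$ without its $f'''$ part, so that $\kh=vT(n,n,n)/3$. Along $e$, $\phi_d$ and $\phi_s$, Eq.~(\ref{V}) gives
\begin{gather*}
vT_{eee}=3\cM_{ee},\qquad vT_{eed}=3\cM_{ed},\qquad vT_{ees}=\cM_{es},\qquad vT_{eds}=\cM_{ds},\\
vT_{edd}=L^2s_\beta^2+z(3c_\beta^2-s_\beta^2),\qquad vT_{ess}=L^2-LKs_2,\qquad \cM_{dd}=M^2s_\beta^2+zc_\beta^2 .
\end{gather*}
The eigenvalue equation supplies $u\cM_{ee}+j\cM_{ed}+s\cM_{es}=c$ and $u\cM_{ed}+j\cM_{dd}+s\cM_{ds}=uc_\beta+j$. Substituting these,
\begin{equation}
\kh=c^3-uHj^2-c_\beta^3j^3+u(L^2-LKs_2)s^2+\mathcal T, \label{up}
\end{equation}
where $\mathcal T=vT(n',n',n')/3$ and $H=s_\beta^2(2M^2-L^2)+z|c_2|-2+3c_\beta^2\ge62$.

On the line through the vacuum in the direction $n'$, the field $\phi_u$ is constant. So $V-\bar V$ is a nonnegative quartic polynomial there, with a double zero. Its curvature is $\mathcal E=s^2+j^2+u^2N$, and its discriminant condition reads
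\begin{equation}
\mathcal T^2\le\mathcal E\,(2K^2s^4+2L^2s^2j^2+zj^4).
\end{equation}
By (\ref{pre}) and the triangle inequality,
\[
\sqrt{\mathcal E}\le\sqrt E+1.15|j|\le0.93,\qquad E=0.1+0.9\,[0.1722+\max(L^2/2-z,0)] .
\]
Using also $0.913\le u\le1+|j|c_\beta$ and $L^2+L|K|\le2.35$, Eq.~(\ref{up}) becomes
\begin{equation}
\kh-c^3\le\Phi s^2+3.1|sj|-55j^2\le(\Phi+0.044)s^2,\qquad \Phi=L^2+L|K|+|K|\sqrt{2E}.
\end{equation}

For $L^2\ge2z$ we have $\sqrt{2E}\le0.82L$, and hence
\[
\Phi\le L^2+1.82L|K|\le0.97\big(1+\sqrt{1+1.82^2}\big)<2.985 .
\]
For $L^2\le2z$, $E$ is constant, and $\Phi$ evaluated at $K^2=1.94-L^2$ increases with $L$. The same bound therefore holds there. This completes the proof of Result 3.

\subsection{The heavy-doublet limit}

As $M\to\infty$, the quantities $k$, $\gamma$ and $W$ stay bounded, while $\epsilon$ and $\eta$ are $O(1/M)$. Eq.~(\ref{r1}) gives $M^2s_2^2\eta^2/2=s_2^2L^2s^2+O(1/M)$, and $s_2^2(P-2c)=s_2(2c_2\epsilon-\eta)=O(1/M)$. Eqs.~(\ref{sum2}) and (\ref{Y}) thus reduce to
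\begin{equation}
\kh=c^3+cs_2^2L^2s^2+t(s^2+\omega)+O(1/M). \label{asym}
\end{equation}

From (\ref{r3}) and (\ref{om}), $\omega\le\min(k^2/2,E_\theta)+O(s_2^2)+O(M^{-2})$. Since $ts_2^2=O(1/M)$, the argument of (\ref{tt}) gives $|t|(s^2+\omega)\le\Psi+O(1/M)$, with the maximum at $k^2=2E_\theta$. This proves the lower bound in (\ref{lim}).

Because $ts_2\to0$, every sequence has a subsequence on which $t\to0$ or $s_2\to0$. On it, only one of the two corrections in (\ref{asym}) survives. As $\Psi<1.94\,c\,\theta$, the upper bound follows.

We now construct two families of global minima. Both have $f$ quadratic in $x_u$, $\Delta=0.64$, $\lambda^2+\kappa^2=1/2$ and $\kappa,A_\lambda>0>A_\kappa$. We prescribe $\theta$ and $\omega$, solve Eqs.~(\ref{r1})--(\ref{r3}) for $A_\lambda$, $\epsilon$ and $k$ by iteration from their limiting form, and fix the soft masses by stationarity.

With these signs, real fields minimize $V$ over all phases. Charged directions enter through $p=|H_u\cdot H_d|$. At fixed norms of the fields, the $p$-dependent terms are
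\[
(\lambda^2-g_2^2/2)p^2-2Gp,\qquad G=\lambda A_\lambda\phi_s/\sqrt2+\lambda\kappa\phi_s^2/2\ge0 .
\]

For each family we check two facts, after multiplying the heavy doublet field by $M$. First, the set $V\le\bar V$ stays within a bounded distance of the vacuum. Second, the limiting potential has a unique nondegenerate minimum, up to symmetries. Since $V$ converges with two derivatives on bounded sets, these facts make the vacuum the global minimum for all large $M$.

\emph{Lower end.} Take $\tan\beta\to\infty$, $\mu=100$ GeV, $\theta=0.1$, $s<0$ and $\omega=0.23$. Eqs.~(\ref{r3}), (\ref{rel}) and (\ref{r1}) give in the limit
\[
k^2=0.4725,\quad t=-0.1797,\quad \lambda=0.326,\quad\kappa=0.627,\quad A_\lambda^2/M^2=0.29,\quad \delta=0.18 .
\]
Eq.~(\ref{asym}) then gives $\kh\to0.7945$.

Here $\lambda^2<g_2^2/2$, so neutral fields minimize $V$. Since $A_\lambda^2<M^2/2$, the term $U_1$ is dominated by $\lambda^2x_ux_s$ plus half of the $\phi_d$ mass term. The remaining quartic form is positive definite, which gives the first fact.

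In the limiting potential, complete the squares in $M\phi_d$ and in $x_u$. With $\rho=\phi_s/w\ge0$, what remains of $V-\bar V$ is
\begin{equation}
\frac{w^2}{s^2}(\rho-1)^2\Big[\frac{k_*^2}{4}(\rho+1)^2-\omega\Big(\rho+\frac12\Big)\Big],\qquad
k_*^2=k^2-\frac{c^2N^2}{2(1+N)}=0.4611 . \label{rho}
\end{equation}
The bracket is positive because $k_*^2>2\omega$. This gives the second fact.

\emph{Upper end.} Take $\tan\beta=1$, $w\to\infty$, $0<\theta\le0.1$ and $\omega=k^2/4$. In the limit $\kappa=t=0$, $L^2=v^2/2$ and $N=0.61$, while $5k^2/4=\theta+c^2N-L^2\theta/2>0$. Eq.~(\ref{asym}) gives the upper end of (\ref{lim}).

Let $X=|H_u|^2+|H_d|^2$ and $\sigma=\phi_s-w$. The pure singlet potential has the form (\ref{rho}) with $k_*=k$, up to a constant and a term $O(1)(\sigma+\sigma^2/2w)$. The doublet bilinears equal $G(X-2p)$ plus $X$ times a function that is bounded below uniformly in $w$. The doublet quartic is positive definite. Hence
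\[
V-\bar V\ge C_1(X^2+\sigma^2)+G(X-2p)-C_2,
\]
with positive constants independent of $w$. Since $G\sim M^2$ for bounded $\sigma$, this gives the first fact and also forces neutral fields.

With $y=X-v^2/2\ge-v^2/2$, the light fields have the limiting potential
\[
V-\bar V=\frac{\cM_{11}}{2v^2}y^2+\frac{\cM_{13}}{v}y\sigma+\frac12(\cM_{33}+\lambda^2y)\sigma^2 .
\]
It is bounded below by a positive definite quadratic form if $\cM_{13}^2<\cM_{11}(\cM_{33}-L^2/2)$. This condition reads $c^2N^2<(1+N)(\theta+c^2N-L^2\theta/2)$, and it holds because $L^2<2$. This completes the proof of Result 4.

\section{Constraints on the hhh coupling at future colliders}

Table~\ref{tab} converts Results 1, 3 and 4 into ranges for $R$ by means of Eq.~(\ref{R}). We use $|u-c|\le0.035$ at finite $M_A$, and $u=c$ in the limit.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & $\kappa_V^2\ge0.90$ & $\kappa_V^2\ge0.95$ & $\kappa_V^2\ge0.99$\\
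\hline
$M_A\ge1$ TeV & $[0.60,\,1.21]$ & $[0.75,\,1.11]$ & $[0.87,\,1.04]$\\
$M_A\ge2$ TeV & $[0.65,\,1.21]$ & $[0.80,\,1.11]$ & $[0.92,\,1.04]$\\
$M_A\to\infty$ & $[0.77,\,1.07]$ & $[0.88,\,1.04]$ & $[0.96,\,1.01]$\\
\hline
\end{tabular}
\caption{Bounds on $\lambda^{\rm NMSSM}_{hhh}/\lambda^{\rm SM}_{hhh}$, rounded outward, for $m_1\ge1$ TeV and $X_t^2\le3(m_1^2+m_2^2)$.}
\label{tab}
\end{table}

The bounds can also be read in the opposite direction. For $\theta\le0.1$ one has $1-1.5\theta\le\kappa_V^3\le1-1.46\theta$, so Result 3 implies
\begin{equation}
1-\kappa_V^2\ge\max\Big\{\frac{1-\kh-4m_h^2/M_A^2}{2.91},\ \frac{\kh-1}{1.57}\Big\}.
\end{equation}
For example, $\kh=0.8$ requires $1-\kappa_V^2\ge0.047$. A collider that finds such a deficit in the triple coupling together with $\kappa_V^2\ge0.99$ would exclude the whole region considered here. The second family above also shows that a stable perturbative NMSSM can have $\kh>1$. The uniform suppression reported in \cite{telba} therefore does not extend to the full model.

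\section{Conclusion}

We have replaced scan estimates of the triple Higgs coupling by inequalities that hold throughout a stated parameter region. With $M_A$ and the stops above 1~TeV, the MSSM coupling stays within $1.7\%$ of its SM value. The NMSSM coupling lies between $0.75$ and $1.11$ times the SM value for $\kappa_V^2\ge0.95$, and it cannot fall below $0.60$ for $\kappa_V^2\ge0.9$.

The constants in Result 3 are not optimal. Over its whole domain, the infimum of $\kh$ lies between $0.65$ and $0.795$, and the gap closes to $0.003$ as $M_A\to\infty$. The bounds do not cover $M_A<1$ TeV, metastable vacua that violate our stability condition, loops beyond Eq.~(\ref{V}), or a 125 GeV signal shared by two strongly mixed states. The sum rule (\ref{sum}) needs no restriction on masses, mixing or stability, so it can be applied to most of these cases as well.

\begin{thebibliography}{99}
\bibitem{disc} ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.
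\bibitem{talk} L.~Wu, J.~M.~Yang, C.-P.~Yuan and M.~Zhang, arXiv:1504.07945.
\bibitem{long} L.~Wu, J.~M.~Yang, C.-P.~Yuan and M.~Zhang, arXiv:1504.06932.
\bibitem{twoloop} M.~M\"uhlleitner, D.~T.~Nhung and H.~Ziesche, arXiv:1506.03321; C.~Borschensky et al., arXiv:2210.02104.
\bibitem{bench} H.~Abouabid et al., arXiv:2112.12515.
\bibitem{telba} M.~Telba, arXiv:2608.03936.
\bibitem{hollik} W.~Hollik and S.~Pe\~naranda, arXiv:hep-ph/0108245.
\bibitem{grw} R.~S.~Gupta, H.~Rzehak and J.~D.~Wells, arXiv:1305.6397.
\bibitem{align} M.~Carena, H.~E.~Haber, I.~Low, N.~R.~Shah and C.~E.~M.~Wagner, arXiv:1510.09137.
\bibitem{lisu} C.~Li, J.~Li, S.~Su and W.~Su, arXiv:2605.00098.
\bibitem{stopeft} B.~Henning, X.~Lu and H.~Murayama, arXiv:1404.1058; A.~Drozd, J.~Ellis, J.~Quevillon and T.~You, arXiv:1504.02409.
\bibitem{review} U.~Ellwanger, C.~Hugonie and A.~M.~Teixeira, arXiv:0910.1785.
\bibitem{false} T.~Kobayashi, T.~Shimomura and T.~Takahashi, arXiv:1203.4328; K.~Agashe, Y.~Cui and R.~Franceschini, arXiv:1209.2115.
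\bibitem{maxi} L.~Di~Luzio, R.~Gr\"ober and M.~Spannowsky, arXiv:1704.02311.
\bibitem{fit} Y.~Fischer et al., arXiv:2607.09861.
\bibitem{ccb} J.-M.~Fr\`ere, D.~R.~T.~Jones and S.~Raby, Nucl.\ Phys.\ B {\bf 222}, 11 (1983).
\end{thebibliography}

\end{document}
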